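\documentclass[prd,preprint,nofootinbib,12pt]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{{\rm d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\tho}{\text{\th}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\title{Type D spacetimes with nonaligned electromagnetic field\\ beyond axial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study type D solutions of the Einstein-Maxwell equations whose two principal null directions (PNDs) are geodesic, shear-free, and not aligned with the Faraday tensor. We assume no symmetry and no metric ansatz. We prove that every such spacetime locally has a Killing spinor and a Killing vector, and belongs to one of three branches. The first is the Ovcharenko-Podolsk\'y class with its degenerate forms. The second consists of Israel-Wilson-Perj\'es metrics whose harmonic functions we determine completely. It contains an eight-parameter family with exactly one Killing vector, which therefore lies outside the Ovcharenko-Podolsk\'y class. In this family the spin of the source can be tilted with respect to the external field. The third branch, which we do not integrate, is self-similar, and its only isometry does not preserve the Maxwell field. The classification is thus complete whenever the Maxwell field shares the isometries of the metric, and whenever there is no proper homothety.
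\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kerr-Newman black hole is of algebraic type D, its two PNDs are geodesic and shear-free, and both are eigendirections of the Faraday tensor. All solutions with these properties are known \cite{PD,DKM}. Their classification does not need stationarity or axial symmetry as an input. The field equations produce a Killing spinor \cite{WP}, and Killing vectors can be built from it \cite{HS}.

Much less is known when neither PND is aligned with the electromagnetic field. Van den Bergh showed that the cosmological constant must then vanish \cite{VdB}. Van den Bergh and Carminati asked which solutions exist, and answered the question when all vectors of the principal tetrad are hypersurface orthogonal \cite{VdBC}. Ovcharenko and Podolsk\'y (OP) found a large twisting class \cite{OP}, which contains a Kerr black hole in a Bertotti-Robinson field \cite{KBR}. They started from a conformal-to-Carter metric and a particular form of the Maxwell field. Furugori and Tomizawa restored a parameter that had been lost in the black hole form of this class \cite{FT}, and simpler forms of its Kerr-Newman members followed \cite{Astorino}. Its hidden symmetries were described in \cite{Gray}, and non-twisting type II relatives were found in \cite{Geiller}.

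The uniqueness results for the twisting class presuppose two symmetries. In \cite{OPu} the OP class was shown to be unique among stationary axisymmetric solutions for which the PNDs are orthogonal to a polar direction and a certain 1-form $\theta$ is closed. Nakajima, Guo and Lin removed the last two conditions in the generic case, keeping both Killing vectors \cite{NGL}. Without symmetries the problem has remained open. Even for a special class of spacetimes in which a Killing spinor is given, the existence of nonaligned solutions was left undecided in \cite{Beke}.

Here we drop all symmetry assumptions. We prove that $\theta$ is always closed, and we construct a symmetry generator from the derivative of the Faraday tensor. This leads to three branches, two of which we integrate completely. One is the OP class, so both ans\"atze of \cite{OP} are derived. The other shows that, unlike in the aligned case, \emph{a second Killing vector need not exist}. Its main representative is the Israel-Wilson-Perj\'es (IWP) metric \cite{IWP} with the harmonic function
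\begin{equation}
H=\frac{m_1}{\sqrt{(\bx-\bc_1)^2}}+\frac{m_2}{\sqrt{(\bx-\bc_2)^2}}\,,\qquad m_j\in\mathbb{C}\,,\quad \bc_j\in\mathbb{C}^3. \label{two}
\end{equation}
IWP metrics with complex centres are classical \cite{IWP,HH}, and supersymmetric and multi-centre configurations in the Bertotti-Robinson background were recently studied in \cite{BRsusy}. What is new here, to our knowledge, is that (\ref{two}) is of type D even with no axis of symmetry, and that the list of such metrics can be completed.

Sec.~\ref{setup} states the assumptions. In Sec.~\ref{solve} we obtain the Killing spinor, the symmetry generator and the three branches. Secs.~\ref{secOP} and \ref{secIWP} integrate the first two branches, and Sec.~\ref{cases} examines solutions outside the OP class. The results are collected as a theorem in Sec.~\ref{summary}.

\section{Motivation and general setup}\label{setup}

We consider smooth solutions of the source-free Einstein-Maxwell equations, with a possible cosmological constant, such that
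\begin{itemize}
\item[(i)] the Weyl tensor is of type D,
\item[(ii)] both PNDs are geodesic and shear-free,
\item[(iii)] neither PND is an eigendirection of the Faraday tensor $F$.
\end{itemize}
All statements are local. We pass to open dense subsets without comment, so each function we meet either vanishes identically or has no zeros.

We use the Geroch-Held-Penrose formalism in the conventions of \cite{PR}, Sec.~4.12, with a principal tetrad $(l,m,\bar m,n)$ and $\Lambda=R/24$. The metric $g$ has signature $(+---)$. Line elements are displayed as $\dd s^2=-g$, to agree with \cite{OP}. We write $F=F^++F^-$, where $F^-=\overline{F^+}$ and the self-dual part has the nonzero components
\begin{equation}
F^+(l,m)=\phi_0\,,\qquad F^+(l,n)=F^+(\bar m,m)=\phi_1\,,\qquad F^+(\bar m,n)=\phi_2\,.
\end{equation}
The normalization is $\Phi_{ij}=\phi_i\bar\phi_j$. The assumptions say that $\Psi_2$ is the only nonzero Weyl scalar, that $\kappa=\sigma=\kappa'=\sigma'=0$, and that $N:=\phi_0\phi_2\neq0$.

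The field is non-null, that is $I:=N-\phi_1^2\ne0$. Indeed, the eigendirection of a null field is geodesic and shear-free, and every such congruence is a PND \cite{Stephani}. This would contradict (iii).

Each equation below has a primed partner. Priming exchanges $l\leftrightarrow n$, $m\leftrightarrow\bar m$ and $\phi_0\leftrightarrow\phi_2$. The Ricci identities are
\begin{gather}
\tho\rho=\rho^2+\Phi_{00}\,,\qquad \eth\tau=\tau^2+\Phi_{02}\,,\qquad
\tho'\rho-\eth'\tau=\rho\bar\rho'-\tau\bar\tau-\Psi_2-2\Lambda\,,\nonumber\\
\tho\tau=(\tau-\bar\tau')\rho+\Phi_{01}\,,\qquad \eth\rho=(\rho-\bar\rho)\tau+\Phi_{01}\,. \label{ricci}
\end{gather}
In particular, $\rho,\tau,\rho',\tau'$ are all nonzero. On quantities of type $\{w,0\}$ the commutators are
\begin{align}
[\tho,\tho']&=(\bar\tau-\tau')\eth+(\tau-\bar\tau')\eth'+w(\tau\tau'-\Psi_2-\Phi_{11}+\Lambda)\,,\nonumber\\
[\eth,\eth']&=(\bar\rho'-\rho')\tho+(\rho-\bar\rho)\tho'+w(\rho\rho'+\Psi_2-\Phi_{11}-\Lambda)\,,\nonumber\\
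[\tho,\eth]&=\bar\rho\,\eth-\bar\tau'\tho\,,\nonumber\\
[\tho,\eth']&=\rho\,\eth'-\tau'\tho+w(\rho\tau'-\Phi_{10})\,. \label{comm}
\end{align}
Priming reverses the sign of $w$. The last commutator holds for every type $\{w,w'\}$.

The Maxwell equations are the second equalities in the definitions
\begin{align}
X&:=\tho\phi_1+\tau'\phi_0=\eth'\phi_0+2\rho\phi_1\,, &
U&:=\eth'\phi_1+\rho\phi_2=\tho\phi_2+2\tau'\phi_1\,,\nonumber\\
Y&:=\eth\phi_1+\rho'\phi_0=\tho'\phi_0+2\tau\phi_1\,, &
V&:=\tho'\phi_1+\tau\phi_2=\eth\phi_2+2\rho'\phi_1\,, \label{max}
\end{align}
so that $X'=V$ and $Y'=U$. With their help, the Bianchi identities become
\begin{align}
3\kappa\Psi_2&=\bar\phi_1(\tho\phi_0+2\kappa\phi_1)-\bar\phi_0(\eth\phi_0+2\sigma\phi_1)\,,\nonumber\\
3\sigma\Psi_2&=\bar\phi_2(\tho\phi_0+2\kappa\phi_1)-\bar\phi_1(\eth\phi_0+2\sigma\phi_1)\,, \label{b1}\\
(\tho-3\rho)\Psi_2&=\bar\phi_1X-\bar\phi_0Y\,,\qquad (\eth-3\tau)\Psi_2=\bar\phi_2X-\bar\phi_1Y\,. \label{b2}
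\end{align}
We kept $\kappa$ and $\sigma$ in (\ref{b1}) for later use. Since they vanish and $I\neq0$,
\begin{equation}
\tho\phi_0=\eth\phi_0=0\,,\qquad \tho'\phi_2=\eth'\phi_2=0\,. \label{hol}
\end{equation}

We list 1-forms by their values on $(l,m,\bar m,n)$, and identify them with vectors through $g$. The following three do not depend on the scaling of the tetrad:
\begin{equation}
\theta=(\rho,\tau,\tau',\rho')\,,\qquad \bX=(X,Y,U,V)\,,\qquad k=(X,Y,-U,-V)\,.
\end{equation}
The first is the form $\theta$ of \cite{OPu}. The last will give the symmetry.

\section{Solving the field equations}\label{solve}

\subsection{Derivatives of the electromagnetic field}

Applying the commutators to $\phi_0$ and using (\ref{ricci}), (\ref{max}), (\ref{hol}), we find
\begin{gather}
\tho X=3\rho X\,,\qquad \tho Y=(3\tau-\bar\tau')X-2(\Psi_2-\Lambda)\phi_0\,,\nonumber\\
\eth Y=3\tau Y\,,\qquad \eth X=(3\rho-\bar\rho)Y+2(\Psi_2-\Lambda)\phi_0\,,\nonumber\\
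\tho'X-\eth'Y=\bar\rho'X-\bar\tau Y+2\rho V-2\tau U-2(\Psi_2+2\Lambda)\phi_1\,. \label{d0}
\end{gather}
The commutators $[\tho,\eth']$, $[\tho,\tho']$ and $[\eth,\eth']$ applied to $\phi_1$ give
\begin{gather}
(\tho-2\rho)U=(\eth'-2\tau')X\,,\qquad
\tho V-\tho'X=(\bar\tau-2\tau')Y+(2\tau-\bar\tau')U\,,\nonumber\\
\eth U-\eth'Y=(\bar\rho'-2\rho')X+(2\rho-\bar\rho)V\,. \label{d1}
\end{gather}
The commutator $[\tho,\eth]\phi_1$ gives the algebraic relation $\tau X-\rho Y=(\Psi_2-2\Lambda)\phi_0$. Its $\tho$-derivative is $(\tho-3\rho)\Psi_2=\bar\phi_1X-\bar\phi_0Y-4\rho\Lambda$. Comparison with (\ref{b2}) yields $\Lambda=0$, which is the theorem of \cite{VdB}. Hence
\begin{equation}
\tau X-\rho Y=\Psi_2\phi_0\,,\qquad \tau'V-\rho'U=\Psi_2\phi_2\,. \label{alg}
\end{equation}

Now put $f_{ab}=\nabla_ak_b-3\theta_ak_b$. Eight of its components are
\begin{align*}
f_{ll}&=(\tho-3\rho)X\,, & f_{mm}&=(\eth-3\tau)Y\,,\\
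f_{lm}&=(\tho-3\rho)Y+\bar\tau'X\,, & f_{ml}&=(\eth-3\tau)X+\bar\rho Y\,,\\
f_{l\bar m}&=-(\tho-3\rho)U+\tau'X\,, & f_{\bar ml}&=(\eth'-3\tau')X-\rho U\,,\\
f_{nl}&=(\tho'-3\rho')X-\tau U+\bar\tau Y\,, & f_{\bar mm}&=(\eth'-3\tau')Y-\rho V+\bar\rho'X\,,
\end{align*}
and the other eight are minus their primes. Substituting (\ref{d0})--(\ref{alg}), we obtain
\begin{equation}
f_{ab}+f_{ba}=-3\,\theta(k)\,g_{ab}\,,\qquad (f_{ab}-f_{ba})^+=2\Psi_2F^+_{ab}\,. \label{twisted}
\end{equation}

It follows that $k$ is \emph{not null}:
\begin{equation}
k^2=2(YU-XV)\neq0\,. \label{nonnull}
\end{equation}
Otherwise $k_{AA'}=\alpha_A\beta_{A'}$, which is nonzero by (\ref{alg}). Contracting the first equation (\ref{twisted}) with $\alpha^A\alpha^B$ gives $\alpha^A\alpha^B\nabla_{AA'}\alpha_B=0$. Thus $\alpha_A$ is geodesic and shear-free, and so it is a principal spinor of the Weyl tensor. Then $X=Y=0$ or $U=V=0$, contrary to (\ref{alg}).

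\subsection{The Killing spinor}

Next we prove that $\dd\theta=0$. Define
\begin{equation}
A=\eth'\rho-\Phi_{10}\,,\qquad B=\tho\tau'-\Phi_{10}\,,\qquad \omega=B-A=\dd\theta(l,\bar m)\,.
\end{equation}
We attach labels $(j,j')$, with $j-j'=w$, to the quantities involved. The label is $(3,2)$ for $X$, $(2,3)$ for $U$, and $(3,3)$ for $A$ and $B$. Labels add in products. For $Z$ with label $(j,j')$ let
\begin{equation}
\DD Z=(\tho-j\rho)Z\,,\qquad \DD'Z=(\eth'-j'\tau')Z\,,
\end{equation}
with labels $(j+2,j'+1)$ and $(j+1,j'+2)$. Both operators obey the Leibniz rule, and the last commutator in (\ref{comm}) becomes
\begin{equation}
(\DD'\DD-\DD\DD')Z=(j'B-jA)Z\,. \label{DD}
\end{equation}
From (\ref{d0}), (\ref{d1}), and $[\tho,\eth']$ applied to $\rho$ and $\tau'$, we have
\begin{equation}
\DD X=0=\DD'U\,,\qquad \DD U=\DD'X=:G\,,\qquad \DD A=0=\DD'B\,. \label{base}
\end{equation}
Write $A_1=\DD'A$ and $B_1=\DD B$. Applying (\ref{DD}) to $X,U,A,B,B_1$ in turn gives
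\begin{gather}
\DD G=(3A-2B)X\,,\qquad \DD'G=(3B-2A)U\,,\nonumber\\
\DD A_1=-3\omega A\,,\qquad \DD'B_1=3\omega B\,,\qquad \DD'\DD B_1=(10B-8A)B_1\,. \label{chain}
\end{gather}
Applying it to $G$ gives the constraint
\begin{equation}
3\omega G+B_1U-A_1X=0\,. \label{con}
\end{equation}
We act on (\ref{con}) with $\DD$, and on the result with $\DD'$:
\begin{gather*}
4B_1G+U\,\DD B_1+6\omega(2A-B)X=0\,,\\
6\omega(2A+B)G+(22B-16A)B_1U+(18B-24A)A_1X=0\,.
\end{gather*}
Subtracting $2(2A+B)$ times (\ref{con}) from the last equation leaves $20\,\omega\,(B_1U+A_1X)=0$.

Suppose that $\omega\ne0$. Then $2A_1X=3\omega G$ and $2B_1U=-3\omega G$. We apply $\DD$ to the first relation and $\DD'$ to the second, obtaining
\begin{equation}
B_1G=\omega(2B-5A)X\,,\qquad A_1G=\omega(5B-2A)U\,.
\end{equation}
Therefore $0=G(B_1U+A_1X)=7\omega^2XU$. If $X=0$, then $U\neq0$ by (\ref{nonnull}), and $G=B_1=0$. Equations (\ref{chain}) then give $B=0$ and $3B=2A$, so $\omega=0$. If $U=0$, they give $A=0$ and $3A=2B$ in the same way. This contradiction proves that $\dd\theta(l,\bar m)=0$. By priming, $\dd\theta(n,m)=0$.

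The Ricci identities give $\dd\theta(l,m)=0=\dd\theta(n,\bar m)$ and $\dd\theta(l,n)=\dd\theta(m,\bar m)=:\bar\psi$. So $\dd\bar\theta$ is a closed self-dual form with Maxwell scalars $(0,\psi,0)$. For such a form (\ref{max}) reads $\dd\psi=2\psi\theta$. Hence $\psi\,\dd\theta=0$, that is $|\psi|^2=0$. We conclude that
\begin{equation}
\dd\theta=0\,,\qquad \theta=-\dd\ln\zeta\,,
\end{equation}
for a complex function $\zeta$, unique up to a constant factor. Equivalently, $\zeta\,o_{(A}\iota_{B)}$ is a Killing spinor.

We will also need $\phi_1\neq0$. If $\phi_1=0$, then $X=\tau'\phi_0=\eth'\phi_0$, and $\DD X=0$ gives $A=B=3\rho\tau'$. Now $\DD A=0$ gives $\tho\rho=0$, that is $\rho^2+\phi_0\bar\phi_0=0$. The $\eth'$-derivative of this relation is $5\rho^2\tau'=0$, which is impossible.

\subsection{The symmetry generator}

Define
\begin{equation}
K=\zeta^3k\,,\qquad M=\zeta^3\Psi_2\,.
\end{equation}
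For an aligned field, $K$ would be the Killing vector of Hughston and Sommers \cite{HS}. Equations (\ref{twisted}) and (\ref{b2}) now read
\begin{equation}
\Lie_Kg=2\lambda g\,,\qquad (\dd K)^+=2MF^+\,,\qquad \dd M=F^-(\,\cdot\,,K)\,, \label{Keq}
\end{equation}
where $2\lambda=3K(\ln\zeta)$. Under $g\to{\rm e}^{2u}g$ the form $\theta$ changes to $\theta-\dd u$. The conformal Killing vector $K$ therefore satisfies $\Lie_K\theta=-\dd\lambda$. On the other hand, $\Lie_K\theta=-\dd\big(K(\ln\zeta)\big)=-\frac23\dd\lambda$. So $\lambda$ is \emph{constant}.

Let $Z$ be any real or complex vector field with $\Lie_Zg=2\lambda_Zg$ and $\lambda_Z$ constant. It preserves $\theta$ and the Ricci tensor, and the latter determines $F^\pm$ up to factors. Consequently,
\begin{equation}
Z(\zeta)=c\,\zeta\,,\quad \Lie_ZF^\pm=\mu^\pm F^\pm\,,\quad \mu^++\mu^-=2\lambda_Z\,,\quad [Z,K]=(3c+\mu^+-4\lambda_Z)K\,. \label{weights}
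\end{equation}
Here $c$ is constant because $\Lie_Z\theta=0$, and $\mu^\pm$ are constant because $\dd\mu^\pm\wedge F^\pm=0$ and $F$ is non-null. The last relation holds since the vector $k$ is linear in $F^+$ and scales as $g^{-2}$.

For $Z=K$, the last equation (\ref{Keq}) gives $\mu^-=0$, so $\mu^+=2\lambda$. By (\ref{weights}) and its conjugate, $[K,\bar K]$ is a constant multiple of both $K$ and $\bar K$, and hence vanishes. Thus
\begin{equation}
[K,\bar K]=0\,,\qquad \Lie_KF^+=2\lambda F^+\,,\qquad \Lie_{\bar K}F^+=0\,,\qquad \bar K(\zeta)=\tfrac43\bar\lambda\,\zeta\,. \label{KK}
\end{equation}

\subsection{The three branches}\label{branches}

Introduce the map $\BB(u_1,u_2,u_3,u_4)=(\phi_0u_3,\phi_0u_4,\phi_2u_1,\phi_2u_2)$ on 1-forms. It is skew and satisfies $\BB^2=N$. From (\ref{max}) and (\ref{hol}),
\begin{equation}
\dd\phi_1=\bX-\BB\theta\,,\qquad \dd I=\BB\bX-2\phi_1\bX\,,\qquad F^+(\,\cdot\,,k)=\BB\bX+\phi_1\bX\,. \label{grad}
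\end{equation}
The forms $k,\BB k,\bX,\BB\bX$ are orthogonal, with squares $k^2,-Nk^2,-k^2,Nk^2$. Equations (\ref{alg}) say that
\begin{equation}
\theta\cdot\BB k=0\,,\qquad \theta\cdot\BB\bX=-2N\Psi_2\,. \label{proj}
\end{equation}
Let $\NN={\rm span}(\bX,\BB\bX)$, and let $\EE={\rm span}(k,\BB k)$ be its annihilator. Since $\phi_1\ne0$, (\ref{grad}) shows that
\begin{equation}
Z\in\EE\qquad\Longleftrightarrow\qquad Z(I)=0\quad\hbox{and}\quad F^+(Z,K)=0\,. \label{crit}
\end{equation}

\subsubsection{The case $\lambda=0$}

Now $K$ and $\bar K$ are Killing vectors which preserve $F$, $\zeta$ and $M$. We have $\theta(k)=0$, so $\theta\in\NN$ by (\ref{proj}). The differentials of $\zeta,\phi_1,I,N$ thus all lie in $\NN$.

If $K$ and $\bar K$ are independent, then $\bar K(I)=0$ and $F^+(K,\bar K)=K(\bar M)=0$. By (\ref{crit}), $\EE={\rm span}(K,\bar K)$ is real and integrable.

Otherwise we rescale $\zeta$ to make $K$ real. Then $\NN={\rm span}(\dd I,\dd\bar M)$, so $\EE$ is again integrable. From $\dd K=2MF^++2\bar MF^-$ and $\dd(K^2)=-i_K\dd K$ we get
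\begin{equation}
K^2=2M\bar M+c_0\,,\qquad c_0={\rm const.}
\end{equation}
Put $Z=\BB k$. It annihilates $\zeta,\phi_1,I,\bar M$, so $\Lie_Z$ annihilates $\theta$ and, by (\ref{grad}), both $\bX$ and $\BB\bX$. The coefficient of $\BB\bX$ in $\theta$ is $-2\zeta^3M/K^2$. Therefore $Z(M/K^2)=0$, which means $c_0Z(M)=0$.

If $c_0\ne0$, then $\dd M\in\NN$ and $Z(K^2)=0$. The components of $\dd M$ in the basis $\bX,\BB\bX$ and the squares of these basis forms are constant along $Z$. So is $(\dd M)^2=K^2\bar I$, and hence $\dd\bar I\in\NN$. Thus $\bar\NN={\rm span}(\dd\bar I,\dd M)=\NN$.

For $\lambda=0$ there are therefore two possibilities:
\begin{itemize}
\item[(A)] $\EE$ is real and integrable;
\item[(B)] $K$ is real and $K^2=2|M|^2$.
\end{itemize}

\subsubsection{The case $\lambda\ne0$}

We call this branch (C), and rescale $\zeta$ so that $\lambda=1$. By (\ref{Keq}) and (\ref{KK}), ${\rm Re}\,K$ is a proper homothety. It commutes with the Killing vector ${\rm Im}\,K$, which acts on $F$ by a nontrivial duality rotation.

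There is no other Killing vector. To see this, consider
\begin{equation}
\varpi=\BB\theta/N=(\tau'/\phi_2,\ \rho'/\phi_2,\ \rho/\phi_0,\ \tau/\phi_0)\,.
\end{equation}
By (\ref{ricci}) and (\ref{hol}), $\dd\varpi$ vanishes on the pairs $(l,\bar m)$, $(l,n)$, $(m,\bar m)$. Also $\dd\varpi(l,m)=(\tau'V-\rho'U-\Psi_2\phi_2)/\phi_2^2=0$. With the primed relations, $\varpi$ is closed. Moreover $\Lie_{\bar K}\varpi=2\varpi$, since $\Lie_{\bar K}g=2g$ and $\Lie_{\bar K}F^+=0$.

Let $Z$ be a real Killing vector. After subtracting a multiple of ${\rm Im}\,K$, it preserves $F$. The bracket $[Z,K]=3cK$ is a Killing vector, so $c=0$ and $Z$ commutes with $K$ and $\bar K$. Since $\Lie_Z\varpi=0$, the function $\varpi(Z)$ is constant. Then $0=\bar K(\varpi(Z))=2\varpi(Z)$. As $Z(\phi_1)=Z(I)=0$, (\ref{grad}) gives $F^+(K,Z)=0$. Finally,
\begin{equation}
0=\dd\,(i_Zi_KF^+)=-i_Z\Lie_KF^+=-2\,i_ZF^+,
\end{equation}
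and so $Z=0$.

\section{The Ovcharenko-Podolsk\'y-type form}\label{secOP}

We now integrate branch (A). The construction of coordinates parallels the aligned case \cite{DKM}.

\subsection{The tetrad and the coordinates}

Fix the tetrad by $\phi_0=\phi_2=\phi$. The map $\BB/\phi$ and its complex conjugate send $u$ to $(u_3,u_4,u_1,u_2)$ and $(u_2,u_1,u_4,u_3)$, respectively. Both are skew involutions of the nondegenerate plane $\NN$, so on it they agree up to a sign $s=\pm1$. Hence
\begin{equation}
\NN=\{u:\ u_4=su_1\,,\ u_3=su_2\}\,.
\end{equation}
Write $\zeta=|\zeta|\,{\rm e}^{\im\vartheta}$ and $\phi=|\zeta|\,{\rm e}^{L+\im(\chi-\vartheta)}$. The real functions $|\zeta|,\vartheta,L,\chi$ have differentials in $\NN$.

By (\ref{hol}), the remaining Newman-Penrose coefficients are
\[
2\epsilon=D\ln\phi\,,\qquad 2\beta=\delta\ln\phi\,,\qquad 2\alpha=-\bar\delta\ln\phi\,,\qquad 2\gamma=-\Delta\ln\phi\,.
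\]
For $(e_1,e_2,e_3,e_4)=\sqrt2\,|\zeta|\,(l,m,\bar m,n)$, the Newman-Penrose commutators become
\begin{align}
[e_2,e_1]&=\im(e_2\chi)e_1-\im(e_1\chi)e_2\,,\qquad [e_2,e_4]=-\im(e_2\chi)e_4+\im(e_4\chi)e_2\,,\nonumber\\
[e_4,e_1]&=-(e_4L)e_1+(e_1L)e_4-2\im(e_3\vartheta)e_2+2\im(e_2\vartheta)e_3\,,\nonumber\\
[e_3,e_2]&=-(e_3L)e_2+(e_2L)e_3-2\im(e_4\vartheta)e_1+2\im(e_1\vartheta)e_4\,.
\end{align}
The plane $\EE$ is spanned by $e_2-se_3$ and $e_1-se_4$. Their bracket is
\[
2\im(e_2\chi)(e_1+se_4)-2\im(e_1\chi)(e_2+se_3)\,.
\]
It must lie in $\EE$, so $\chi$ is constant.

Define real vector fields by $e_1=E_x+T$, $e_4=s(E_x-T)$ and $e_2=\sqrt s\,(E_y+\im S)$. Then $E_x,T$ commute with $E_y,S$, and all brackets lie in $\EE={\rm span}(T,S)$. The forms dual to $E_x,E_y$ are therefore differentials $\dd x,\dd y$, and $|\zeta|,\vartheta,L$ depend only on $x,y$. The remaining brackets are
\begin{equation}
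[E_x,T]=-L_xT+2s\,\vartheta_yS\,,\qquad [E_y,S]=-L_yS-2s\,\vartheta_xT\,, \label{br}
\end{equation}
where coordinate subscripts on functions denote derivatives. The Jacobi identities give
\begin{equation}
L_{xy}=-4\vartheta_x\vartheta_y\,,\qquad \vartheta_{xx}=L_x\vartheta_x\,,\qquad \vartheta_{yy}=L_y\vartheta_y\,. \label{jac}
\end{equation}

Put $h={\rm e}^{-L/2+\im\vartheta}$. By (\ref{jac}), $h_{xx}/h$ is a real function of $x$ alone, and $h_{yy}/h$ is a real function of $y$ alone. So $h=\sum h_{ij}f_i(x)g_j(y)$, where $f_i$ and $g_j$ are real bases of solutions of these two linear equations, with unit Wronskians. For the constant matrix $(h_{ij})$ we get
\[
2\big(\det{\rm Re}\,h_{ij}+\det{\rm Im}\,h_{ij}\big)=h\bar h_{xy}+\bar hh_{xy}-h_x\bar h_y-h_y\bar h_x=-|h|^2(L_{xy}+4\vartheta_x\vartheta_y)=0\,.
\]
Choose the constant phase of $\zeta$ so that ${\rm Re}\det h_{ij}=0$. Then both determinants on the left vanish, and ${\rm Re}\,h$ and ${\rm Im}\,h$ are each a product of a function of $x$ and a function of $y$. In suitable bases,
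\begin{equation}
h=f_0\,g_0\,z\,,\qquad z=(aq+a_0)+\im\,(bp+b_0)\,,\qquad q=f_1/f_0\,,\quad p=g_1/g_0\,,
\end{equation}
with real constants $a,a_0,b,b_0$. We may assume $(a,b)\neq(0,0)$. Indeed, if $z$ is constant, we make it real by a phase, and a different choice of $f_0$ then gives $a\neq0$. Since $q_x=f_0^{-2}$ and $p_y=g_0^{-2}$, we have ${\rm e}^L=q_xp_y/\varrho^2$ with $\varrho=|z|$.

Choose polynomials
\begin{equation}
u=aq^2+2a_0q+u_0\,,\qquad v=bp^2+2b_0p+v_0\,,\qquad\hbox{such that}\quad au+bv=\varrho^2. \label{uv}
\end{equation}
Define four vector fields by
\[
\partial_q=E_x/q_x\,,\qquad \partial_p=E_y/p_y\,,\qquad q_xT=u\,\partial_\eta-b\,\partial_\sigma\,,\qquad s\,p_yS=v\,\partial_\eta+a\,\partial_\sigma\,.
\]
Equations (\ref{br}) become $[\partial_q,q_xT]=u'\partial_\eta$ and $[\partial_p,s\,p_yS]=v'\partial_\eta$. The four fields therefore commute and define coordinates. With $\zeta=z/\Omega$, $P(p)=p_y^2$ and $Q(q)=-s\,q_x^2$, the metric is
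\begin{equation}
\dd s^2=\frac1{\Omega^2}\Big[-\frac Q{\varrho^2}(a\,\dd\eta-v\,\dd\sigma)^2+\frac{\varrho^2}Q\dd q^2+\frac{\varrho^2}P\dd p^2+\frac P{\varrho^2}(b\,\dd\eta+u\,\dd\sigma)^2\Big], \label{metA}
\end{equation}
and $\phi={\rm e}^{\im\chi}\sqrt{P|Q|}/(\Omega z)$. For $z=q+\im p$ these are the two ans\"atze of \cite{OP}, with $|c'|^2=\frac12$.

\subsection{The metric functions}

The first two equations (\ref{ricci}) read $(D/|\phi|)^2\zeta=-\zeta=(\delta/|\phi|)^2\zeta$. In the new coordinates they become $\Omega^3\Omega_{qq}=2P$ and $\Omega^3\Omega_{pp}=-2Q$. In terms of $W=\Omega^2$,
\begin{equation}
P=\tfrac18\big(2WW_{qq}-W_q^2\big)\,,\qquad Q=\tfrac18\big(W_p^2-2WW_{pp}\big)\,. \label{PQ}
\end{equation}
Differentiation gives $W_{qqq}=0=W_{ppp}$, so $W$ is a polynomial of degree at most two in each variable.

Take first $z=q+\im p$. It is shown in Sec.~III of \cite{OP} that (\ref{PQ}) implies the Maxwell equations and all the Einstein equations except those for $R$ and $\Phi_{11}$. In the units of \cite{OP}, and up to a constant duality rotation, the potential is
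\begin{equation}
\mathbf{A}=\frac1{\sqrt2}\,{\rm Re}\Big\{{\rm e}^{\im\chi}\Big[\frac{\Omega_q(b\,\dd\eta+u\,\dd\sigma)-\im\,\Omega_p(a\,\dd\eta-v\,\dd\sigma)}z-\Omega\,\dd\sigma\Big]\Big\}. \label{potA}
\end{equation}

The conformal transformation law for $R$, together with $P\Omega_{pp}+Q\Omega_{qq}=0$, gives
\[
-\varrho^2R/W=P''+Q''-3(P'W_p+Q'W_q)/W+3(PW_p^2+QW_q^2)/W^2.
\]
Let $C_1=W_pW_{pqq}-W_qW_{ppq}$ and $C_2=W_p^2W_{qq}-W_q^2W_{pp}$. From (\ref{PQ}),
\[
P''+Q''=\tfrac34C_1\,,\qquad P'W_p+Q'W_q=\tfrac14(C_2+WC_1)\,,\qquad PW_p^2+QW_q^2=\tfrac14WC_2\,.
\]
So $R=0$ identically.

The Einstein equations can now fail only through the component $\Theta=\Phi_{11}-\Phi_{01}\Phi_{10}/\Phi_{00}$. The contracted Bianchi identity gives $\dd\Theta=2(\theta+\bar\theta)\Theta$, so the rational function $\varrho^4\Theta/W^2$ is constant. We evaluate it at $p=q=0$. There the Ricci scalars of \cite{OP} give
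\[
\varrho^4\Phi_{11}\to\tfrac12W(Q-P)\,,\qquad \varrho^4\Phi_{01}\Phi_{10}/\Phi_{00}\to\tfrac1{16}W(W_p^2+W_q^2)\,.
\]
The constant is thus $-\frac18(W_{pp}+W_{qq})$ at the origin. This equals $-\mathcal C/16$, where
\begin{equation}
\mathcal C=\varrho^2W_{ppqq}-(\varrho^2)_pW_{pqq}-(\varrho^2)_qW_{ppq}+2b^2W_{qq}+2a^2W_{pp} \label{C}
\end{equation}
is independent of $p$ and $q$.

For $ab\neq0$, taking ${\rm Re}\,z$ and ${\rm Im}\,z$ as coordinates brings (\ref{metA}) to the form of \cite{OP} with $|c'|^2=1/(2a^2b^2)$. The same calculation again gives $\varrho^4\Theta/W^2=-\mathcal C/16$. All these identities extend to $ab=0$ by continuity in the constants.

Branch (A) is therefore given by (\ref{metA})--(\ref{potA}) with the single linear condition $\mathcal C=0$. For $z=q+\im p$ this is the condition $c_{20}=-c_{02}$ of \cite{OP}. For $a=b=1$ it is Eq.~(2.47) of \cite{FT}.

\section{The Israel-Wilson-Perj\'es-type form}\label{secIWP}

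In branch (B) the Killing vector $K$ is timelike, and $\Phi=\sqrt2\,\bar M$ is its electromagnetic Ernst potential. The gravitational Ernst potential has the differential $-2\,i_K(\dd K)^+-2\bar\Phi\,\dd\Phi$ and the real part $K^2-|\Phi|^2$. Both vanish, by (\ref{Keq}) and $K^2=2|M|^2$.

The solutions with vanishing gravitational Ernst potential are exactly the IWP metrics \cite{IWP,Stephani},
\begin{equation}
\dd s^2=-\frac{(\dd t+\mathbf{w}\cdot\dd\bx)^2}{|H|^2}+|H|^2\,\dd\bx^2\,,\qquad \nabla^2H=0\,,\qquad \nabla\times\mathbf{w}=\im\,(H\nabla\bar H-\bar H\nabla H)\,. \label{metB}
\end{equation}
Here $\bx\in\mathbb{R}^3$, $K=\partial_t$ and $H=1/\Phi$, for a suitable orientation. Every such metric obeys (\ref{Keq}) with $\lambda=0$ and $\bar M=1/(\sqrt2H)$. It remains to find those which satisfy (i)--(iii).

\subsection{The Weyl tensor}

Consider any non-flat metric (\ref{metB}) with a non-null field. Insert $(\dd K)^+=2MF^+$ into the identity which expresses $\nabla\nabla K$ through the curvature. This gives
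\begin{equation}
M\,\nabla_{AA'}\phi_{BC}=c_1\,\Psi_{ABCD}K^D{}_{A'}\,, \label{weyl}
\end{equation}
with a nonzero number $c_1$. The Ricci term and the term with $\dd M$ are both numerical multiples of $\phi_{BC}\bar\phi_{A'B'}K_A{}^{B'}$. They cancel because the other two terms are symmetric in $ABC$.

Let $\xi,\xi'$ be orthogonal to $K$, and let $\simeq$ denote equality up to a trace term. By (\ref{weyl}), the self-dual Weyl tensor $C^+(K,\xi,K,\xi')$ is proportional to
\[
(\nabla_\xi F^+)(\xi',K)={\rm Hess}\,\bar M(\xi,\xi')-F^+(\xi',\nabla_\xi K)\,.
\]
The Hessian is that of the quotient metric, which is a constant multiple of $|M|^{-2}\dd\bx^2$. Hence
\[
({\rm Hess}\,\bar M)_{ij}\simeq\partial_i\partial_j\bar M+\frac{\partial_i\bar M\,\partial_j\bar M}{\bar M}+\frac{\partial_{(i}M\,\partial_{j)}\bar M}M\,.
\]
For the other term we use $\nabla_\xi K=M\,i_\xi F^++\bar M\,i_\xi F^-$ and the algebraic identities
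\[
i_\xi F^+\cdot i_{\xi'}F^+\simeq0\,,\qquad K^2\;i_\xi F^-\cdot i_{\xi'}F^+\simeq\xi(M)\,\xi'(\bar M)+\xi'(M)\,\xi(\bar M)\,.
\]
They show that this term cancels the last term of the Hessian. What remains is $\partial_i\partial_j(\bar M^2)/(2\bar M)$. The self-dual Weyl tensor is therefore a nonzero multiple of
\begin{equation}
S_{ij}=\big(\partial_i\partial_j-\tfrac13\delta_{ij}\nabla^2\big)H^{-2}. \label{S}
\end{equation}

\subsection{The harmonic functions of type D}

Since $H$ is analytic, we can consider the holomorphic 3-metric $\hat g=H^4\dd\bx^2$. It is conformally flat and scalar-flat, and its Ricci tensor is $H^2S_{ij}$. Type D means that
\[
\hat R_{ij}=\varkappa\,(3\nu_i\nu_j-\hat g_{ij})\,,
\]
with $\varkappa\ne0$ and a unit vector $\nu$.

The Cotton tensor vanishes, so $\hat\nabla_{[i}\hat R_{j]k}=0$, and we can use the standard argument for Codazzi tensors. For $\xi\perp\nu$, the components of this equation are
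\[
\xi(\varkappa)=0\,,\qquad \hat\nabla_\nu\nu=0\,,\qquad \hat\nabla_\xi\nu=-\frac{\nu(\varkappa)}{3\varkappa}\,\xi\,.
\]
Hence $\hat g=\dd\ell^2+r(\ell)^2\hat g_2$ is a warped product. Scalar-flatness forces $\hat g_2$ to have constant curvature $k_0$, and gives $(\dd r/\dd\ell)^2=k_0-2\mu/r$. The constant $\mu$ is nonzero because $\varkappa\neq0$. After a complex rescaling,
\begin{equation}
\hat g=\Big(1+\frac\mu{2\sqrt{\mathbf{y}^2}}\Big)^4\dd\mathbf{y}^2\quad(k_0\neq0)\,,\qquad\hbox{or}\qquad \hat g=y_3^4\,\dd\mathbf{y}^2\quad(k_0=0)\,. \label{models}
\end{equation}

By Liouville's theorem, $\bx\mapsto\mathbf{y}$ is a complex M\"obius transformation. Consider the five-dimensional space of complex polynomials
\begin{equation}
u=\alpha\,\bx^2+2\boldsymbol\beta\cdot\bx+\gamma\,,\qquad \langle u,u\rangle=\boldsymbol\beta^2-\alpha\gamma\,.
\end{equation}
If they are given the conformal weight of $H^{-2}$, M\"obius transformations act on them through $O(5,\mathbb{C})$. By Witt's theorem, the M\"obius images of (\ref{models}) are exactly
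\begin{align}
H&=u_1^{-1/2}+u_2^{-1/2}\,, & \langle u_1,u_1\rangle&=\langle u_2,u_2\rangle=0\neq\langle u_1,u_2\rangle\,, \label{H1}\\
H&=u_2\,u_1^{-3/2}\,, & \langle u_1,u_1\rangle&=\langle u_1,u_2\rangle=0\neq\langle u_2,u_2\rangle\,, \label{H2}
\end{align}
with $u_1\ne0$.

Conversely, these functions are harmonic, and the metrics (\ref{metB}) are of type D by (\ref{S}). Contracting (\ref{weyl}) with three copies of a principal spinor gives $\tho\phi_0+2\kappa\phi_1=0=\eth\phi_0+2\sigma\phi_1$. So (\ref{b1}) and its prime imply (ii).

In both cases $\nu$ is parallel to $\nabla(u_2/u_1)$, while $F^+$ corresponds to a vector parallel to $\nabla H$. The product $\phi_0\phi_2$ is a nonzero multiple of $(\nabla H\times\nu)^2$. Since $\nabla H\times\nabla\ln(u_2/u_1)=-H\,\nabla u_1\times\nabla u_2/(2u_1u_2)$, assumption (iii) holds exactly when
\begin{equation}
(\nabla u_1\times\nabla u_2)^2\neq0\,. \label{nonal}
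\end{equation}
This completes the integration of branch (B).

\section{Important particular cases}\label{cases}

We first describe the Killing vectors in branch (B). By (\ref{weyl}), $k$ is a constant multiple of $\Psi_2\bar H\,\partial_t$. Parallel conformal Killing vectors differ by a constant factor. So the invariantly defined $\zeta^3k$ and $\zeta^3\Psi_2$ are constant multiples of $\partial_t$ and $1/\bar H$. By (\ref{weights}), any Killing vector rescales both by constants. It therefore projects to a real infinitesimal similarity $Z'$ of $\mathbb{R}^3$ such that
\begin{equation}
Z'(H)=c\,H\,,\qquad c={\rm const.} \label{sim}
\end{equation}
If $Z'=0$, the Killing vector is a constant multiple of $\partial_t$.

\subsection{Two complex centres: solutions with one Killing vector}

Let $r_j^2=(\bx-\bc_j)^2$ and $u_j=r_j^2/m_j^2$. Then (\ref{H1}) is the function (\ref{two}). The conditions in (\ref{H1}) and (\ref{nonal}) hold whenever
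\begin{equation}
m_1m_2\,(\bc_1-\bc_2)^2\neq0\,. \label{gen}
\end{equation}
The algebraic type can also be checked directly from
\[
H\,\partial_i\partial_jH-3\,\partial_iH\,\partial_jH\simeq\frac{3m_1m_2}{r_1r_2}\;\partial_i\ln\frac{r_1}{r_2}\;\partial_j\ln\frac{r_1}{r_2}\,,\qquad
\Big(\nabla\ln\frac{r_1}{r_2}\Big)^2=\frac{(\bc_1-\bc_2)^2}{r_1^2r_2^2}\,.
\]

The functions $r_1$ and $r_2$ are linearly independent over the rational functions. So (\ref{sim}) splits into $Z'\cdot(\bx-\bc_j)=-c\,r_j^2$ for $j=1,2$. The terms linear in $\bx-\bc_j$ show that $Z'$ vanishes at both $\bc_j$. Since $Z'$ is real, it vanishes at ${\rm Re}\,\bc_1$, and its linear part annihilates
\begin{equation}
{\rm Re}\,(\bc_1-\bc_2)\,,\qquad {\rm Im}\,\bc_1\,,\qquad {\rm Im}\,\bc_2\,. \label{three}
\end{equation}
A nonzero infinitesimal rotation or dilation, or a sum of the two, cannot annihilate a plane. Hence, \emph{if the vectors (\ref{three}) are not all parallel, $\partial_t$ is the only Killing vector}. Such a solution is not locally isometric to any metric (\ref{metA}).

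There are 16 real constants in (\ref{two}). Removing the 7 similarities of $\mathbb{R}^3$ and the phase of $H$, which is a duality rotation, leaves eight. The same count for the OP metrics gives seven.

Two limits indicate the meaning of the constants. For $m_1=0$ we have $S_{ij}=0$, and the solution is the Bertotti-Robinson universe. For real $\bc_2\to\infty$ with $m_2/|\bc_2|\to1$, we get $H=1+m_1/r_1$. For real $m_1$ this is the Kerr-Newman solution with charge equal to mass and with spin along ${\rm Im}\,\bc_1$ \cite{IWP}. The family thus contains this source placed in a Bertotti-Robinson field, with an arbitrary direction of spin. We make no claim about horizons, since IWP metrics typically have naked singularities \cite{HH}.

\subsection{A dipole: two Killing vectors outside the OP class}

Take (\ref{H2}) with
\begin{equation}
H=\frac{\bx^2+1}{(x_1+\im\,x_2)^{3/2}}\,. \label{dip}
\end{equation}
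Condition (\ref{nonal}) holds, since $(\nabla u_1\times\nabla u_2)^2=-4u_1^2$. By (\ref{sim}), $Z'$ must preserve the complex surfaces $u_1=0$ and $u_2=0$, so it is a rotation about the $x_3$-axis. This rotation changes $H$ by a constant phase. It is thus an isometry which acts on $F$ by duality. The metric has two commuting Killing vectors, but only $\partial_t$ preserves $F$, so the solution does not belong to branch (A).

\section{Summary and structure of the whole class}\label{summary}

Sections \ref{solve}--\ref{cases} prove the following result.

\medskip\noindent
\textbf{Theorem.} \emph{Let a smooth solution of the Einstein-Maxwell equations satisfy (i)--(iii). Then $\Lambda=0$ and $\dd\theta=0$. Near every point of an open dense set there are a Killing spinor and a Killing vector, and at least one of the following holds.}
\begin{itemize}
\item[(A)] \emph{The solution is (\ref{metA})--(\ref{potA}), where $W=\Omega^2$ is a real polynomial of degree at most two in each of $p$ and $q$, and the constant (\ref{C}) vanishes.}
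\item[(B)] \emph{The solution is (\ref{metB}), with $H$ given by (\ref{H1}) or (\ref{H2}) and subject to (\ref{nonal}).}
\item[(C)] \emph{The metric has a proper homothety and, up to scale, exactly one Killing vector. The two commute, and the Killing vector acts on $F$ by a nontrivial duality rotation.}
\end{itemize}
\emph{Conversely, all members of (B), and all members of (A) with $W,P>0$ and $Q\Psi_2\neq0$, are solutions satisfying (i)--(iii). The members (\ref{two}), (\ref{gen}) of (B) for which the vectors (\ref{three}) are not all parallel have exactly one Killing vector, and do not belong to (A).}

\medskip\noindent
\textbf{Corollary.} \emph{Assume (i)--(iii). If some nonzero Killing vector preserves $F$, or if there is no proper local homothety, the solution belongs to (A) or (B). If two independent commuting Killing vectors preserve $F$, it belongs to (A).}

\medskip
Each of these hypotheses excludes (C), which proves the first statement. For the second, Sec.~\ref{branches} allows us to assume that $K$ is real. By (\ref{weights}), the two Killing vectors satisfy $[Z_j,K]=3c_jK$ with real $c_j$. Some nonzero combination $Z$ of them has $c=0$. If this $Z$ is a multiple of $K$, then $c_1=c_2=0$, so in every case we can take $Z$ independent of $K$. Then $Z(I)=0$ and $F^+(Z,K)=Z(\bar M)=0$. By (\ref{crit}), $\EE={\rm span}(K,Z)$ is real, which is branch (A).

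For fully nonaligned Einstein-Maxwell fields, the second statement strengthens the uniqueness theorems of \cite{OPu,NGL}. It needs no block-diagonal form of the metric, no condition on the causal character of the Killing vectors, and no genericity condition. The example (\ref{dip}) shows that the invariance of $F$ cannot be omitted from it.

\section{Conclusions}

For type D spacetimes with geodesic and shear-free PNDs, the Killing spinor and one Killing vector survive the loss of alignment. The second Killing vector does not. The OP class is the whole answer when two commuting symmetries of the metric and the field are present. It is accompanied by the two-centre and dipole IWP metrics, and the generic two-centre metric has no axial symmetry.

The classification falls short of being unconditional in one respect. We have not integrated the self-similar branch (C), and we have not decided whether it is empty. Partially aligned fields, and PNDs which are not geodesic and shear-free, lie outside our assumptions.

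\end{document}
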